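\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Dense Li-Yorke chaos without dense irregular manifolds}
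\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bernardes, Bonilla, M\"uller and Peris asked whether every densely Li-Yorke
chaotic operator has a dense irregular manifold. We prove that the answer is
negative on every infinite-dimensional separable Banach space. Our operator is a
nuclear perturbation of the identity which is also densely mean Li-Yorke chaotic
and densely distributionally chaotic, while the closure of each of its irregular
manifolds has infinite codimension. So the corresponding problems for these two
notions have negative answers as well. Among infinite-dimensional separable
Fr\'echet spaces, we show that the space of all sequences is the only one on which
the original question has a positive answer. For cyclic operators on Banach spaces
the answer is positive, both for Li-Yorke chaos and for mean Li-Yorke chaos. More
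generally, for an operator with $d$ generators it suffices that the direct sum of
$d$ copies be densely chaotic, and examples on Hilbert space show that $d-1$ copies
are not enough. We also obtain counterexamples for $C_0$-semigroups.
\end{abstract}


\section{Introduction}

Chaotic behaviour of a linear operator usually comes with a large linear structure.
The model result is the Herrero-Bourdon theorem: an operator with one dense orbit
has a dense vector subspace in which every nonzero vector has a dense orbit
\cite[Chapter~2]{GEP}. Counterparts of this theorem have been sought for Li-Yorke
chaos \cite{BBMP11,BBMP2}, for distributional chaos \cite{BBMP} and for mean
Li-Yorke chaos \cite{BBP}, and have been obtained under additional hypotheses.

\smallskip
In this paper we show that, without additional hypotheses, all three counterparts
fail on every infinite-dimensional separable Banach space. We start with the
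notions involved. For an operator $T$ on a Banach space $X$ we write
$$
M_N(x) := \frac1N \sum_{n=1}^N \|T^n x\| \qquad (x \in X,\ N \in \N).
$$

\begin{definition}
A vector $x$ is \emph{irregular} for $T$ if $\liminf_n \|T^nx\| = 0$ and
$\limsup_n \|T^nx\| = \infty$. It is \emph{absolutely mean irregular} if
$\liminf_N M_N(x) = 0$ and $\limsup_N M_N(x) = \infty$. It is
\emph{distributionally irregular} if $\|T^nx\|$ tends to $0$ along one set of upper
density $1$ and to $\infty$ along another. An \emph{irregular manifold} is a vector
subspace whose nonzero vectors are all irregular. \emph{Absolutely mean irregular
manifolds} and \emph{distributionally irregular manifolds} are defined in the same
way; both are irregular manifolds.
\end{definition}

\begin{definition}
A pair $(x,y)$ is a \emph{Li-Yorke pair} (resp.\ a \emph{mean Li-Yorke pair}) if the
sequence $\|T^N(x-y)\|$ (resp.\ $M_N(x-y)$) has lower limit zero and positive upper
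limit. It is a \emph{distributionally chaotic pair} if
$\{n : \|T^n(x-y)\| < \delta\}$ has upper density $1$ for all $\delta > 0$ and lower
density $0$ for some $\delta > 0$. The operator is \emph{densely Li-Yorke chaotic},
\emph{densely mean Li-Yorke chaotic} or \emph{densely distributionally chaotic} if
$X$ has an uncountable dense subset in which any two distinct points form a pair of
the corresponding kind.
\end{definition}

On a separable space, dense (mean) Li-Yorke chaos is equivalent to the existence of a
residual set of (absolutely mean) irregular vectors \cite{BBMP2,BBP}. The proof of
\cite[Theorem~17]{BBP} even gives a dense subspace of such vectors over the rationals.
Whether one can reach a genuine vector subspace is the following problem of Bernardes,
Bonilla, M\"uller and Peris \cite{BBMP2}, restated in \cite[Question~2.18]{AS}.

\begin{question}\label{Q}
Must a densely Li-Yorke chaotic operator on a separable Banach or Fr\'echet space
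have a dense irregular manifold?
\end{question}

The answer is known to be positive on Banach spaces when a dense set of orbits tends
to zero along one common sequence of times \cite[Corollary~33]{BBMP2}. Sufficient
conditions in the same spirit were found for distributional chaos in \cite{BBMP} and
for mean Li-Yorke chaos in \cite[Theorem~29]{BBP}, and were developed further in
\cite{AS,JL,Saa}. These two notions have to be considered separately, since neither
implies the other \cite{BBP,LL}. In the negative direction, the closest result is due
to Arbieto and Saavedra \cite[Theorem~4.2]{AS}. On every infinite-dimensional
separable complex Banach space, they found a densely Li-Yorke chaotic \emph{sequence}
of operators with no dense irregular manifold. For the powers of a single operator,
Question~\ref{Q} has remained open as far as we know.

\smallskip
Section~2 contains the notation and two elementary lemmas.

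\smallskip
In Section~3 we prove the main result, Theorem~\ref{main}. Every infinite-dimensional
separable Banach space supports an operator which is densely chaotic in all three
senses, but such that every dense subspace contains a vector whose orbit tends to
infinity. Moreover, the closure of every irregular manifold has infinite codimension.

\smallskip
In Section~4 we settle Question~\ref{Q} for each infinite-dimensional separable
Fr\'echet space: the answer is positive exactly when the space is isomorphic
to $\K^\N$.

\smallskip
Section~5 contains the positive results for Banach spaces. We characterize the
existence of dense (absolutely mean) irregular manifolds. We deduce that a $d$-cyclic
operator has one whenever the direct sum of $d$ copies of it is densely (mean)
Li-Yorke chaotic. In particular, Question~\ref{Q} has a positive answer for cyclic
operators.

\smallskip
In Section~6 we show, by explicit operators on Hilbert space, that this number of
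copies is optimal. That section does not depend on Section~3 and gives a short second
solution of Question~\ref{Q}. We also show there that a common sequence of times is
not necessary for the existence of a dense irregular manifold.

\smallskip
Section~7 deals with $C_0$-semigroups.


\section{Notations and preliminaries}

The scalar field $\K$ is $\R$ or $\C$. Except in Section~4, $X$ is an
infinite-dimensional separable Banach space. We write $L(X)$ for the space of
operators on $X$, and $T^{\oplus d}$ for the direct sum of $d$ copies of $T$, acting
on $X^d$ with the sum norm. We say that $x$ \emph{escapes} if $\|T^nx\| \to \infty$.
Such a vector is not irregular in any of the three senses.

Note that $\inf_N M_N(x) = 0$ if and only if $\liminf_N M_N(x) = 0$, and similarly for
$\|T^Nx\|$. Indeed, if one term of either sequence vanishes, so do all later terms.

\smallskip
We shall use Mycielski's theorem \cite{Myc}: if $Z$ is a separable complete metric
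space without isolated points and $R \subset Z \times Z$ is residual, then $Z$ has an
uncountable dense subset $S$ with $(x,y) \in R$ for all distinct $x,y \in S$. The map
$(x,y) \mapsto x-y$ is continuous and open. Hence a residual set of irregular vectors,
of any of the three kinds, gives dense chaos of the corresponding kind.

\begin{lemma}\label{baire}
Let $T \in L(X)$. Suppose that the vectors $x$ with $\inf_N M_N(x) = 0$ are dense, and
that the escaping vectors are dense. Then there is a residual set of vectors which are
both absolutely mean irregular and distributionally irregular. In particular, $T$ is
densely chaotic in all three senses.
\end{lemma}

\begin{proof}
The set $U_0 := \{x : \inf_N M_N(x) = 0\}$ is a dense $G_\delta$. For $k \in \N$, let
$U_k$ be the set of those $x$ for which there is $N \geq k$ such that $\|T^nx\| > k$
for at least $(1-1/k)N$ integers $n \in [1,N]$. This set is open and contains the
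escaping vectors, so $\bigcap_{k \geq 0} U_k$ is residual.

Let $x$ belong to this intersection, and let $N_k$ witness that $x \in U_k$. Then
$M_{N_k}(x) \to \infty$, and $\|T^nx\| \to \infty$ along
$\bigcup_k \{n \leq N_k : \|T^nx\| > k\}$, a set of upper density~$1$. Choose also
$N_k' \geq k$ with $M_{N_k'}(x) < k^{-2}$. Then $T^nx \to 0$ along
$\bigcup_k \{n \leq N_k' : \|T^nx\| < 1/k\}$, which has upper density $1$ by Markov's
inequality.
\end{proof}

\begin{lemma}\label{findim}
Let $S$ be an operator on a finite-dimensional space. If the vectors $v$ with
$\inf_n \|S^nv\| = 0$ are dense, then the spectral radius of $S$ is less than $1$.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda \in \C$ with $|\lambda| \geq 1$ and a nonzero
complex-valued $\K$-linear functional $\ell$ with $\ell \circ S = \lambda \ell$. All
the vectors in question lie in $\ker \ell$.
\end{proof}


\section{Densely chaotic operators without dense irregular manifolds}

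A bilinear form $\Phi$ is \emph{alternating} if $\Phi(x,x) = 0$ for all $x$. Its
\emph{rank} is the rank of the map $x \mapsto \Phi(x,\cdot)$. A subspace $Y$ is
\emph{isotropic} if $\Phi$ vanishes on $Y \times Y$.

\begin{theorem}\label{main}
On every infinite-dimensional separable Banach space $X$ there are a nuclear operator
$A$ and a continuous alternating bilinear form $\Psi$ of infinite rank such that
$T := e^A$ has the following properties:
\begin{itemize}
\item [\rm (a)] $T$ has a residual set of vectors which are both absolutely mean
      irregular and distributionally irregular. Thus $T$ is densely Li-Yorke chaotic,
      densely mean Li-Yorke chaotic and densely distributionally chaotic.
\item [\rm (b)] If $\Psi(x,y) \neq 0$, then $\|e^{tA}x\| + \|e^{tA}y\| \to \infty$ as
      $t \to \infty$. Moreover, $\|e^{tA}(x + \lambda y)\| \to \infty$ for all
      $\lambda \in \K$ outside a set of Hausdorff dimension zero.
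\item [\rm (c)] If a vector subspace of $X$ contains no escaping vector, then its
      closure has infinite codimension. In particular, $T$ has no dense irregular
      manifold.
\end{itemize}
\end{theorem}

We obtain $A$ from a limit of finite nilpotent matrices. Each of them comes with an
alternating form for which all cyclic subspaces are isotropic. To produce a small orbit
near a given vector $x$, we add coordinates that act on the old ones only in the
direction of $x$. Before doing so, we add coordinates that detect every direction
transversal to the cyclic subspace of $x$. As a result, during each of a sequence of
consecutive time intervals, all orbits of moderate size start near one almost isotropic
subspace.

Bilinear forms compatible with an operator were used by Bayart and Matheron \cite{BM},
following the work of De la Rosa and Read \cite{DR}, to prevent weak mixing. The
interpolation argument for nilpotent blocks goes back to Salas \cite{Sal}. The passage
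from $\ell^1$ to an arbitrary space is the one used for hypercyclic operators in
\cite{An,Be,BP}.

\smallskip
With Section~4 in mind, we work with a fixed sequence $\rho = (\rho_n)$ in $(0,1]$.
Only the case $\rho \equiv 1$ is needed for Theorem~\ref{main}. Let $\ell^\infty_\rho$
be the space of sequences with $\|y\|_\rho := \sup_n \rho_n |y_n| < \infty$. For an
infinite matrix $D = (d_{ij})$, put
$$
|D| := \sum_{i,j} \frac{|d_{ij}|}{\rho_i \rho_j}.
$$
We have $\|Dy\|_1 \leq |D|\,\|y\|_\rho$ and $\|y\|_\rho \leq \|y\|_1$. So, if
$|D| < \infty$, then $D$ acts on both $\ell^1$ and $\ell^\infty_\rho$. On both spaces,
$e^{tD}$ depends norm continuously on $D$, uniformly for bounded $t$. We identify
skew-symmetric matrices $\Phi$ with alternating forms, so that
$|\Phi(y,z)| \leq |\Phi|\,\|y\|_\rho \|z\|_\rho$. For $x \in \ell^1$, let
$$
\sigma_N(D,x) := \frac1N \sum_{n=1}^N \|e^{nD}x\|_1 \ \mbox{ if } \rho \equiv 1,
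\qquad
\sigma_N(D,x) := \|e^{ND}x\|_1 \ \mbox{ otherwise}.
$$

A \emph{model} is a triple $(V,D,\Phi)$, where $V$ is the span of the first $r$ unit
vectors for some $r$, $D$ is a nilpotent matrix on $V$, and $\Phi$ is an alternating
form on $V$ such that
\begin{equation}\label{comp}
\Phi(Dv,v) = 0 \ \mbox{ for all } v \in V.
\end{equation}
Finite matrices are extended by zeros, and $P_V$ is the coordinate projection onto $V$.
When we add basis vectors to a model, they are always the next unit vectors.

Polarizing \eqref{comp} gives $\Phi(Du,v) = \Phi(u,Dv)$. Hence $\Phi(D^ix,D^jx)$ is equal
to both $\Phi(D^{i+j}x,x)$ and $\Phi(x,D^{i+j}x)$, and so it is zero. Thus
$$
L_x := \spa\{D^ix : i \geq 0\} \ \mbox{ is isotropic for every } x \in V.
$$

The first extension of a model detects the directions transversal to $L_x$.

\begin{lemma}\label{observe}
Let $(V,D,\Phi)$ be a model, $x \in V$ and $\eta > 0$. There are a model
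$(\wt V,\wt D,\Phi)$ with $\wt V \supset V$ and a constant $c > 0$ such that:
\begin{itemize}
\item [\rm (i)]  $|\wt D - D| < \eta$ and $P_V \wt D = D$;
\item [\rm (ii)] if $y,z : [0,\infty) \to \wt V$ are $C^1$ curves such that
      $y' - \wt Dy$ and $z' - \wt Dz$ take values in $\K x$, then for all
      $s,t \geq 1$,
      $$
      |\Phi(y(0),z(0))| \leq \frac{c}{\min\{s,t\}}
      \big(\|y(0)\|_\rho + \|y(s)\|_\rho\big)\big(\|z(0)\|_\rho + \|z(t)\|_\rho\big).
      $$
\end{itemize}
\end{lemma}

\begin{proof}
Take $m \in \N$ with $D^m = 0$, and let $(\psi_i)$ be a basis of the annihilator of
$L_x$ in $V^*$. Add basis vectors $o_{i,j}$ ($1 \leq j \leq m$) and define
$$
\wt Dv := Dv + \delta \sum_i \psi_i(v)\,o_{i,1} \quad (v \in V), \qquad
\wt Do_{i,j} := \delta\,o_{i,j+1},
$$
where $o_{i,m+1} := 0$. This matrix is block triangular with nilpotent diagonal blocks,
and $P_V \wt D = D$. Hence $(\wt V,\wt D,\Phi)$ is a model. We fix $\delta > 0$ so small
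that (i) holds.

Let $y$ be as in (ii) and put $v(t) := P_V y(t)$. Since $v' - Dv$ takes values in
$\K x$, we have $v(t) - e^{tD}v(0) \in L_x$. So
$\psi_i(v(t)) = \psi_i(e^{tD}v(0))$ is a polynomial of degree less than $m$. Let $q(t)$
be the $o_{i,m}$-coordinate of $y(t)$. For $j < m$, the derivative $q^{(j)}$ is
$\delta^j$ times the $o_{i,m-j}$-coordinate of $y$, and $q^{(m)} = \delta^m \psi_i(v)$.
In particular, $q$ is a polynomial of degree less than $2m$.

Such a polynomial is determined by its derivatives of orders $0,\ldots,m-1$ at the
points $0$ and $1$. Applying this to $u \mapsto q(su)$, we get
$$
s^m |q^{(m)}(0)| \leq C_m \max_{j<m}\, s^j \big(|q^{(j)}(0)| + |q^{(j)}(s)|\big).
$$
Therefore, with a constant $C$ that does not depend on $y$,
\begin{equation}\label{psi}
|\psi_i(v(0))| \leq \frac{C}{s} \big(\|y(0)\|_\rho + \|y(s)\|_\rho\big)
\qquad (s \geq 1).
\end{equation}
Now let $\Pi$ be a projection of $V$ onto $L_x$. As $L_x$ is isotropic,
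$$
\Phi(v,w) = \Phi(v - \Pi v,w) + \Phi(\Pi v,w - \Pi w) \qquad (v,w \in V).
$$
Moreover, $\|v - \Pi v\|_\rho$ is at most a constant times $\sum_i |\psi_i(v)|$. So (ii)
follows from \eqref{psi} and the same estimate for $z$.
\end{proof}

The second extension produces a small orbit near $x$.

\begin{lemma}\label{control}
Let $(V,D,\Phi)$ be a model, $x \in V$ and $\eta > 0$. There are a model $(V',D',\Phi')$
with $V' \supsetneq V$, a vector $x' \in V'$ and $N \in \N$ such that:
\begin{itemize}
\item [\rm (i)]   $|D' - D| < \eta$, $0 < |\Phi' - \Phi| < \eta$, and $\Phi' - \Phi$
                  involves only the new coordinates;
\item [\rm (ii)]  the range of $P_V D' - D$ is contained in $\K x$;
\item [\rm (iii)] $\|x' - x\|_1 < \eta$ and $\sigma_N(D',x') < \eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d \in \N$ and positive numbers $w_j,\kappa_j$ be given; they will be chosen below.
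Add basis vectors $a_1,\ldots,a_d,b_1,\ldots,b_d$. Let $\Phi'$ extend $\Phi$, its only
new nonzero entries being $\Phi'(a_j,b_j) = -\Phi'(b_j,a_j) = \kappa_j$. For $v \in V$
and $1 \leq j < d$, define
\begin{gather*}
D'a_1 := w_1 x, \qquad D'a_{j+1} := w_{j+1} a_j, \qquad
D'v := Dv + \frac{w_1}{\kappa_1}\,\Phi(x,v)\,b_1,\\
D'b_j := \frac{\kappa_j w_{j+1}}{\kappa_{j+1}}\,b_{j+1}, \qquad D'b_d := 0.
\end{gather*}
This matrix is again block triangular with nilpotent diagonal blocks, and (ii) is clear.
For $y = v + \sum \alpha_j a_j + \sum \beta_j b_j$, we have
\begin{align*}
\Phi'(D'y,y) = \Phi(Dv,v)
 &+ w_1 \alpha_1 \Phi(x,v) + \sum_{j<d} \kappa_j w_{j+1} \alpha_{j+1} \beta_j\\
 &- w_1 \Phi(x,v) \alpha_1 - \sum_{j<d} \kappa_j w_{j+1} \beta_j \alpha_{j+1} = 0.
\end{align*}
So $(V',D',\Phi')$ is a model. Since $L_x$ is isotropic, $D' = D$ on $L_x$.

Take $m \in \N$ with $D^m = 0$. Given an entire function $g$ with
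$g(\zeta) = \zeta^{m-1}/(m-1)! + O(\zeta^m)$ near $0$, and $\tau \in \N$, put
$f(t) := \tau^{m-1} g(t/\tau)$ and
\begin{equation}\label{traj}
y(t) := \sum_{i=0}^{m-1} f^{(m-1-i)}(t)\,D^ix
      + \sum_{j \geq 1} \frac{f^{(m-1+j)}(t)}{w_1 \cdots w_j}\,a_j .
\end{equation}
The first sum equals $x$ at $t = 0$. Termwise differentiation of \eqref{traj} has the
same effect as applying the map that acts as $D$ on $L_x$ and sends $a_1$ to $w_1x$ and
$a_{j+1}$ to $w_{j+1}a_j$.

\smallskip
\noindent \emph{Case 1: $\rho \not\equiv 1$.} Let $d := m$. Choose first the $\kappa_j$
and then the $w_j$ so small that (i) holds. Let
$g(\zeta) := \zeta^{m-1}(1-\zeta)^m/(m-1)!$. The second sum in \eqref{traj} stops at
$j = d$, so $y(t) = e^{tD'}y(0)$. This sum is $O(1/\tau)$ at $t = 0$ and at $t = \tau$,
and the first sum vanishes at $t = \tau$. Thus (iii) holds with $x' := y(0)$ and
$N := \tau$, for large $\tau$.

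\smallskip
\noindent \emph{Case 2: $\rho \equiv 1$.} We use the entire function
$$
g(\zeta) := \frac{(\sin\sqrt{\zeta})^{2m}}{(m-1)!\,\zeta},
\ \mbox{ which satisfies } \
|g(\zeta)| \leq \frac{C e^{2m|\im\sqrt{\zeta}|}}{1+|\zeta|}.
$$
Here and below, $C$ denotes various constants that do not depend on $\tau$. If
$t \geq 0$ and $|\zeta - t| = r$, then
$|\im\sqrt{\zeta}|^2 = (|\zeta| - \re\zeta)/2 \leq r$. Cauchy's estimate with $r = 1$
gives
\begin{equation}\label{low}
|g^{(i)}(t)| \leq \frac{C}{1+t} \qquad (t \geq 0,\ 0 \leq i < m).
\end{equation}
With $r = i^2$, it gives
$|g^{(i)}(t)| \leq C\,i!\,e^{2mi} i^{-2i} \leq C e^{2mi}/i!$ for all $i \geq 1$. Hence
there is $R > 0$ such that
\begin{equation}\label{high}
|g^{(m-1+j)}(t)| \leq \frac{R^j}{j!} \qquad (t \geq 0,\ j \geq 1).
\end{equation}
Fix $0 < \theta < \min\{1/2,\eta/4\}$ and set
$$
w_j := \frac{R}{\theta \tau j}, \qquad \kappa_j := \eta\,2^{-j-1}, \qquad
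N := \tau^{m+1}, \qquad d := N^2.
$$
Then $0 < |\Phi' - \Phi| < \eta$ and
$$
|D' - D| \leq C \sum_{j \leq d} w_j \leq C\,\frac{1 + \log d}{\tau}.
$$
Since $d$ is a fixed power of $\tau$, (i) holds for large $\tau$.

Consider the auxiliary space $Z := L_x \oplus_1 \ell^1$, where $L_x$ has the norm
$\|\cdot\|_1$ and the unit vectors of the second summand are denoted by $a_j$
($j \in \N$). The map described after \eqref{traj} is an operator $S$ on $Z$ with
$\|S\| \leq C$. By \eqref{high}, the coefficient of $a_j$ in \eqref{traj} has modulus at
most $\theta^j$ for $t \geq 0$. So the series and its termwise derivative converge
uniformly in $Z$, and $y(t) = e^{tS}y(0)$. By \eqref{low},
$$
\|y(t)\|_1 \leq \frac{C\tau^m}{1+t} + 2\theta \qquad (t \geq 0).
$$
Let $x'$ be obtained from $y(0)$ by deleting the terms with $j > d$. Then
$\|x' - x\|_1 \leq 2\theta < \eta$ and $\|x' - y(0)\|_1 \leq 2^{-d}$. The subspace
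$L_x \oplus \spa\{a_1,\ldots,a_d\}$ contains $x'$ and is invariant under $S$, and
$S = D'$ on it. Therefore
$$
\sigma_N(D',x') \leq \frac{C\tau^m \log(1+N)}{N} + 2\theta + e^{CN}\,2^{-N^2},
$$
which is less than $\eta$ for large $\tau$.
\end{proof}

We now alternate the two extensions.

\begin{proposition}\label{matrix}
There are matrices $D$ and $\Phi$ with $|D|,|\Phi| < \infty$, where $\Phi$ is
skew-symmetric and has infinite rank, such that:
\begin{itemize}
\item [\rm (a)] the set $\{x \in \ell^1 : \inf_N \sigma_N(D,x) = 0\}$ is dense
      in $\ell^1$;
\item [\rm (b)] if $y,z \in \ell^\infty_\rho$ and $\Phi(y,z) \neq 0$, then
      $\|e^{tD}y\|_\rho + \|e^{tD}z\|_\rho \to \infty$ as $t \to \infty$, and
      $\|e^{tD}(y + \lambda z)\|_\rho \to \infty$ for all $\lambda$ outside a set of
      Hausdorff dimension zero.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(x_k)$ be a dense sequence in $\ell^1$ with $x_k$ supported in $\{1,\ldots,k\}$.
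Start with the model $(V_1,D_1,\Phi_1) := (\K,0,0)$ and with $t_0 := 0$.

Suppose that $(V_k,D_k,\Phi_k)$ is given and $\dim V_k \geq k$, so that $x_k \in V_k$.
Apply Lemma~\ref{observe} to $x_k$ with a tolerance $\eta_k$. This gives a model
$(\wt V_k,\wt D_k,\Phi_k)$ and a constant $c_k$. Put
$$
t_k := \max\{t_{k-1} + 1,\ 2^{k+3}c_k\}.
$$
Then apply Lemma~\ref{control} to this new model and to $x_k$, with a tolerance
$\eta_k'$. This gives $(V_{k+1},D_{k+1},\Phi_{k+1})$, a vector $x_k'$ and an integer $N_k$.

The tolerances are chosen in the order $\eta_1,\eta_1',\eta_2,\eta_2',\ldots$, each at
most half of the preceding one, with $\eta_k' \leq 2^{-k-2}$. We also require that:
\begin{itemize}
\item [(A)] if $|E - \wt D_k| \leq 2\eta_k'$, then $\|e^{tE} - e^{t\wt D_k}\| \leq 1$ on
      $\ell^\infty_\rho$ for $0 \leq t \leq t_k$;
\item [(B)] if $|E - D_{k+1}| \leq 2\eta_{k+1}$, then $\sigma_{N_k}(E,x_k') < 2^{-k}$.
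\end{itemize}
Each condition involves only objects defined before the tolerance in question is chosen,
so it can be met by continuity. The limits $D := \lim D_k$ and $\Phi := \lim \Phi_k$
exist, and
$$
|D - \wt D_k| \leq 2\eta_k', \qquad |D - D_{k+1}| \leq 2\eta_{k+1}, \qquad
|\Phi - \Phi_k| \leq 2^{-k-1}.
$$
The matrix $\Phi$ has infinite rank, because it is block diagonal and has the nonzero
blocks $\Phi_{k+1} - \Phi_k$.

\smallskip
\noindent (a): We have $\|x_k' - x_k\|_1 \to 0$, and $\sigma_{N_k}(D,x_k') \to 0$ by (B).
So the open set $\{x : \inf_N \sigma_N(D,x) < \eps\}$ is dense for each $\eps > 0$, and
Baire's theorem applies.

\smallskip
\noindent (b): Write $\|y\|_{E,t} := \|y\|_\rho + \|e^{tE}y\|_\rho$. We claim that
\begin{equation}\label{key}
|\Phi(y,z)| \leq 2^{-k}\,\|y\|_{D,s}\,\|z\|_{D,t}
\qquad (y,z \in \ell^\infty_\rho,\ s,t \in [t_k,t_{k+1}]).
\end{equation}
Let $P$ be the coordinate projection onto $\wt V_k$. By Lemma~\ref{observe}(i),
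$P\wt D_{k+1} = PD_{k+1}$. By Lemma~\ref{control}(ii), the range of
$P\wt D_{k+1} - \wt D_k P$ is thus contained in $\K x_k$. Hence Lemma~\ref{observe}(ii),
for the $k$-th step, applies to the curves $Pe^{t\wt D_{k+1}}y$ and
$Pe^{t\wt D_{k+1}}z$. It gives
$$
|\Phi_k(y,z)| \leq 2^{-k-3}\,\|y\|_{\wt D_{k+1},s}\,\|z\|_{\wt D_{k+1},t}
\qquad (s,t \geq t_k).
$$
By (A) for $k+1$, we have $\|y\|_{\wt D_{k+1},s} \leq 2\|y\|_{D,s}$ for
$0 \leq s \leq t_{k+1}$, and similarly for $z$. Together with
$|\Phi - \Phi_k| \leq 2^{-k-1}$, this proves \eqref{key}.

Let $\Phi(y,z) \neq 0$. The first assertion in (b) follows from \eqref{key} with $s = t$.
For $R \in \N$, let $E_{k,R}$ be the set of those $\lambda$ such that
$\|y + \lambda z\|_{D,t} \leq R$ for some $t \in [t_k,t_{k+1}]$. Since
$$
\Phi(y + \lambda z,y + \mu z) = (\mu - \lambda)\,\Phi(y,z),
$$
\eqref{key} shows that $E_{k,R}$ has diameter at most $2^{-k}R^2/|\Phi(y,z)|$. So
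$\limsup_k E_{k,R}$ has Hausdorff dimension zero. Every exceptional $\lambda$ belongs to
one of these countably many sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Ovsepian-Pe\l czy\'nski theorem \cite{OP}, there is a biorthogonal system
$(e_n,e_n^*)$ in $X \times X^*$ such that both sequences are bounded and the $e_n$ span
a dense subspace. Define $J : \ell^1 \to X$ and $Q : X \to \ell^\infty$ by
$$
Jy := \sum_n y_n e_n \qquad \mbox{and} \qquad Qx := (e_n^*(x))_n.
$$
Then $J$ has dense range and $QJ$ is the inclusion map. Take $D$ and $\Phi$ from
Proposition~\ref{matrix} with $\rho \equiv 1$, and put
$$
A := JDQ, \qquad \Psi(x,y) := \Phi(Qx,Qy).
$$
The operator $A$ is nuclear because $|D| < \infty$. The form $\Psi$ has infinite rank
because $\Psi(Jy,Jz) = \Phi(y,z)$. Moreover,
$$
e^{tA}J = Je^{tD} \qquad \mbox{and} \qquad Qe^{tA} = e^{tD}Q.
$$

The second identity and Proposition~\ref{matrix}(b) give (b). By (b), every $x$ with
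$\Psi(x,\cdot) \neq 0$ is a limit of escaping vectors, so the escaping vectors are dense.
By the first identity and Proposition~\ref{matrix}(a), the vectors with
$\inf_N M_N(x) = 0$ are dense. Hence (a) follows from Lemma~\ref{baire}.

Finally, a subspace without escaping vectors is isotropic for $\Psi$ by (b), and so is
its closure $Y$. If $Y$ had finite codimension $r$, then $x \mapsto \Psi(x,\cdot)$ would
send $Y$ into its $r$-dimensional annihilator, and $\Psi$ would have rank at most $2r$.
This proves (c).
\end{proof}


\section{Operators on Fr\'echet spaces}

On a Fr\'echet space, Li-Yorke pairs are defined by means of a compatible
translation-invariant metric. A vector is \emph{irregular} if its orbit is unbounded and
has a subsequence tending to zero \cite{BBMP2}.

\begin{theorem}\label{frechet}
For every infinite-dimensional separable Fr\'echet space $X$, the following assertions
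are equivalent:
\begin{itemize}
\item [\rm (i)]  Every densely Li-Yorke chaotic operator on $X$ has a dense irregular
                 manifold;
\item [\rm (ii)] $X$ is isomorphic to $\K^\N$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Suppose that $X$ is not isomorphic to $\K^\N$. By
\cite[Lemma~2]{BP}, there are a null sequence $(e_n)$ in $X$ with dense span and an
equicontinuous sequence $(f_n)$ in $X^*$ such that $f_n(e_m) = 0$ for $n \neq m$ and
$\rho_n := f_n(e_n) \in (0,1]$. The formulas $Jy := \sum y_n e_n$ and
$Qx := (f_n(x)/\rho_n)_n$ define operators $J : \ell^1 \to X$ and
$Q : X \to \ell^\infty_\rho$. Again $J$ has dense range and $QJ$ is the inclusion map.
Take $D$ and $\Phi$ from Proposition~\ref{matrix} for this $\rho$, and put
$$
T := I + J(e^D - I)Q, \qquad \Psi(x,y) := \Phi(Qx,Qy).
$$
Then $TJ = Je^D$, $QT = e^DQ$ and $\Psi \neq 0$.

The vectors whose orbit has a null subsequence form a $G_\delta$ set, which is dense by
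Proposition~\ref{matrix}(a). The vectors with $\sup_n \|QT^nx\|_\rho = \infty$ form a
$G_\delta$ set, which is dense by Proposition~\ref{matrix}(b). So the irregular vectors
are residual, and $T$ is densely Li-Yorke chaotic by Mycielski's theorem. On the other
hand, every dense subspace contains vectors $x,y$ with $\Psi(x,y) \neq 0$. For some
$\lambda$ we have $\|QT^n(x + \lambda y)\|_\rho \to \infty$, and then $x + \lambda y$ is
nonzero and not irregular.

\smallskip
\noindent (ii) $\Rightarrow$ (i): Let $T$ be densely Li-Yorke chaotic on $X = \K^\N$, and
let $X_0 := \{x : T^nx \to 0\}$. Clearly $X_0 \neq X$. An operator on a separable
Fr\'echet space for which $X_0$ is a proper dense subspace has a dense irregular manifold
(\cite[Theorem~3.36]{JL}; see also \cite[Theorem~20]{BBMP2}). By the Hahn-Banach theorem,
it is therefore enough to find, for each nonzero $\varphi \in X^*$, a vector $x \in X_0$
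with $\varphi(x) \neq 0$.

We regard $X^*$ as a $\K[z]$-module, with $z$ acting as $T^*$. Let $\cC$ be the module of
exponentially decreasing scalar sequences $(c_n)_{n \geq 0}$, with $z$ acting as the
backward shift. For $\lambda \in \C$, the equation $b_{n+1} - \lambda b_n = c_n$ has the
exponentially decreasing solution
$$
b_n = \sum_{j<n} \lambda^{n-1-j} c_j \ \mbox{ if } |\lambda| < 1, \qquad
b_n = -\sum_{j \geq n} \lambda^{n-1-j} c_j \ \mbox{ if } |\lambda| \geq 1.
$$
So every nonzero polynomial acts surjectively on $\cC$ (take real parts if $\K = \R$).
Being divisible over a principal ideal domain, $\cC$ is an injective module.

Let $F := \K[z]\varphi$. We claim that there is a module homomorphism $h : F \to \cC$
with $h(\varphi)_0 \neq 0$. This is clear if $F$ is free. Otherwise $F$ is
finite-dimensional. Then Lemma~\ref{findim} applies to the operator induced by $T$ on
$X/\bigcap_{\psi \in F} \ker \psi$, and we may take $h(\psi) := (\psi(T^nu))_{n \geq 0}$
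for any $u$ with $\varphi(u) \neq 0$.

Extend $h$ to a homomorphism $X^* \to \cC$. Every linear functional on the dual of
$\K^\N$ is an evaluation, so there is $x \in X$ with $\psi(x) = h(\psi)_0$ for all
$\psi \in X^*$. Then $\varphi(x) \neq 0$ and $\psi(T^nx) = h(\psi)_n \to 0$ for all
$\psi$. Thus $x \in X_0$.
\end{proof}


\section{Dense lineability and cyclic operators}

We return to Banach spaces and treat Li-Yorke chaos and mean Li-Yorke chaos together.
In this section $p_N(x)$ stands for $\|T^Nx\|$ (resp.\ $M_N(x)$), and
$\|p_N\| := \sup_{\|x\| \leq 1} p_N(x)$. Thus $\sup_N \|p_N\| < \infty$ means that $T$ is
power bounded (resp.\ absolutely Ces\`aro bounded). In both cases,
$p_N(Sx) \leq \|S\|\,p_N(x)$ whenever $S$ commutes with $T$.

The next characterization is a category argument in the spirit of \cite{AS,BBMP2}. In
condition (ii), the time $N$ at which a linear combination is small may depend on the
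combination.

\begin{theorem}\label{char}
If $T \in L(X)$ and $\sup_N \|p_N\| = \infty$, then the following assertions are
equivalent:
\begin{itemize}
\item [\rm (i)]   $T$ has a dense irregular (resp.\ absolutely mean irregular) manifold;
\item [\rm (ii)]  For all $r \in \N$ and $\eps > 0$, the set
      $$
      G_{r,\eps} := \Big\{(x_1,\ldots,x_r) : \inf_N p_N\Big(\sum_j c_j x_j\Big) < \eps
      \ \mbox{ whenever } \max_j |c_j| = 1\Big\}
      $$
      is dense in $X^r$;
\item [\rm (iii)] The sequences that span a dense irregular (resp.\ absolutely mean
      irregular) manifold form a residual subset of $X^\N$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (ii) $\Rightarrow$ (iii) needs a proof. The sets $G_{r,\eps}$ are open, by
compactness of the unit sphere of $\K^r$. Hence $G_r := \bigcap_k G_{r,1/k}$ is residual.
For $r = 1$, this shows that the vectors with $\inf_n \|T^nx\| = 0$ are dense.

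We claim that the $T$-invariant subspace $B := \{x : \sup_N p_N(x) < \infty\}$ has
infinite codimension. Suppose not. With the norm $\|x\| + \sup_N p_N(x)$, the space $B$
is complete and continuously embedded in $X$. An operator range of finite codimension is
closed, so $B$ is closed and $p_N(b) \leq C\|b\|$ for all $b \in B$ and $N \in \N$. By
Lemma~\ref{findim}, some power $T^m$ induces on $X/B$ an operator of norm less than $1/2$.
Thus, for $\|x\| \leq 1$, we can write
$$
T^mx = b + x' \ \mbox{ with } \ b \in B, \ \|x'\| \leq 1/2, \ \|b\| \leq \|T^m\| + 1.
$$
For $N > m$ we have $p_N(x) \leq \max_{n \leq m} \|T^n\| + p_{N-m}(T^mx)$. It follows that
$\|p_N\| \leq C' + \frac12 \|p_{N-m}\|$, with $C'$ independent of $N$. So $(\|p_N\|)$ is
bounded, a contradiction.

Let $H_r$ be the set of $r$-tuples that are linearly independent modulo $B$. Its
complement is the union, over $k \in \N$, of the closed sets
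$$
\Big\{(x_1,\ldots,x_r) : \sup_N p_N\Big(\sum_j c_j x_j\Big) \leq k
\ \mbox{ for some } (c_j) \mbox{ with } \max_j |c_j| = 1\Big\}.
$$
Given $x_1,\ldots,x_r$, the claim provides $u_1,\ldots,u_r$ that are linearly independent
modulo $B + \spa\{x_1,\ldots,x_r\}$. Then $(x_j + \eps u_j)_j \in H_r$ for all
$\eps > 0$. So $H_r$ is a dense $G_\delta$ set.

Consequently, the dense sequences $(x_j)$ such that $(x_1,\ldots,x_r) \in G_r \cap H_r$
for every $r$ form a residual subset of $X^\N$. Every nonzero vector $x$ in the span of
such a sequence satisfies $\inf_N p_N(x) = 0$ and $\sup_N p_N(x) = \infty$.
\end{proof}

An operator is \emph{$d$-cyclic} if there are $d$ vectors whose orbits together span a
dense subspace.

\begin{theorem}\label{cyclic}
Let $T \in L(X)$ be $d$-cyclic. If $T^{\oplus d}$ is densely Li-Yorke chaotic (resp.\
densely mean Li-Yorke chaotic), then $T$ has a dense irregular (resp.\ absolutely mean
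irregular) manifold. In particular, a cyclic operator is densely (mean) Li-Yorke chaotic
if and only if it has a dense (absolutely mean) irregular manifold.
\end{theorem}

\begin{proof}
A power bounded operator has no Li-Yorke pair, and an absolutely Ces\`aro bounded
operator is not mean Li-Yorke chaotic \cite[Corollary~6]{BBP}. Applying this to
$T^{\oplus d}$, we get $\sup_N \|p_N\| = \infty$. Let us check condition (ii) of
Theorem~\ref{char}.

Let $u_1,\ldots,u_d$ be generators. The $r$-tuples of the form
$\big(\sum_i q_{ji}(T)u_i\big)_{j \leq r}$, where the $q_{ji}$ are polynomials, are dense
in $X^r$. Fix one of them. By translating the dense set in the definition of dense chaos,
we find $(v_1,\ldots,v_d)$ arbitrarily close to $(u_1,\ldots,u_d)$ such that
$\inf_N \sum_i p_N(v_i) = 0$. Put $y_j := \sum_i q_{ji}(T)v_i$. For each $y$ in the span
of the $y_j$, there is $C$ with $p_N(y) \leq C \sum_i p_N(v_i)$ for all $N$. Thus
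$(y_1,\ldots,y_r) \in G_{r,\eps}$, and this tuple is as close as we wish to the given one.
\end{proof}

The proof of Theorem~\ref{char} uses that $B$ is a vector subspace. We have no substitute
for this in the distributional setting, and we leave the following question open.

\begin{question}
Does every cyclic, densely distributionally chaotic operator have a dense
distributionally irregular manifold?
\end{question}


\section{Examples on Hilbert space}

The next theorem shows that the number of copies in Theorem~\ref{cyclic} cannot be
reduced. For $d = 1$, it answers Question~\ref{Q} with a $2$-cyclic operator.

\begin{theorem}\label{hilbert}
For every $d \in \N$, there is a $(d+1)$-cyclic operator $T$ on a separable Hilbert space
such that $T^{\oplus d}$ is densely chaotic in all three senses, but every dense subspace
contains an escaping vector for $T$.
\end{theorem}

We first describe a family of operators, which will also be used in Example~\ref{ex}.
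Orbits will be bounded below by a sequence of functionals on a fixed finite-dimensional
quotient. This device comes from the work of H\'ajek and Smith \cite{HS} and Aug\'e
\cite{Au}; see also \cite{AS,GLP}.

\smallskip
Let $\cP$ be the space of polynomials $F = \sum_j F_j z^j$ with coefficients in the
Euclidean space $\K^{d+1}$. For these and for scalar polynomials, put
$\|F\|_* := \sum_j 2^j |F_j|$. Let $\cG$ be the countable set of all
$G = (G^1,\ldots,G^d) \in \cP^d$ with rational (or complex rational) coefficients such
that $G^1(0),\ldots,G^d(0)$ are linearly independent. For $G \in \cG$, define
$$
\Lambda_G F := \gamma_G^{-1} \det(F,G^1,\ldots,G^d) \in \K[z], \qquad
\lambda_G(v) := \gamma_G^{-1} \det(v,G^1(0),\ldots,G^d(0)),
$$
where $\gamma_G > 0$ is such that the functional $\lambda_G$ on $\K^{d+1}$ has norm $1$.
Then
$$
\Lambda_G(zF) = z\Lambda_G F, \qquad \Lambda_G G^i = 0, \qquad
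(\Lambda_G F)(0) = \lambda_G(F(0)).
$$
Let $(G_k)$ be a sequence in $\cG$ in which every element occurs for infinitely many odd
and infinitely many even indices. Write $\Lambda_k,\lambda_k$ for the associated maps, and
take $C_k \geq 1$ with $\|\Lambda_k F\|_* \leq C_k \|F\|_*$ on $\cP$.

Let numbers $h_k \geq 1$ be given. Choose integers $0 = N_0 < N_1 < \cdots$ such that
$$
N_k \geq k\Big(\sum_{l<k} C_l h_l (N_l + 2) + 2C_{k+1}h_{k+1} + 2\Big), \qquad
2C_{k+1}h_{k+1}\,2^{N_{k-1}-N_k} \leq 2^{-k}.
$$
Put $I_k := [N_{k-1},N_k]$ and $u_k(n) := h_k\,2^{-\dist(n,I_k)}$. The sum of $u_l(n)$
over $0 \leq n \leq N_k$ is at most $h_l(N_l + 2)$ if $l < k$, and at most
$2h_l\,2^{N_k - N_{l-1}}$ if $l > k$. Hence
\begin{equation}\label{others}
\sum_{n=0}^{N_k} \sum_{l \neq k} C_l\,u_l(n) \leq \frac{N_k}{k} - 1.
\end{equation}
Define
$$
\|F\|^2 := \sum_{j \geq 0} 4^{-j} |F_j|^2
         + \sum_{k \geq 1} \sum_{j \geq 0} u_k(j)^2\,|(\Lambda_k F)_j|^2 .
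$$
Since $u_k(n+j) \leq 2^j u_k(n)$, we have $\|zF\| \leq 2\|F\|$ and
\begin{equation}\label{zn}
\|z^nF\| \leq 2^{-n}\|F\|_* + \sum_l u_l(n)\,\|\Lambda_l F\|_* \qquad (n \geq 0).
\end{equation}
By \eqref{others} and \eqref{zn}, the norm is finite on $\cP$. Let $H$ be the completion
of $\cP$, which is a separable Hilbert space. Multiplication by $z$ extends to an operator
$T$ on $H$, and the constant polynomials show that $T$ is $(d+1)$-cyclic. The map
$F \mapsto F(0)$ extends to a continuous surjection $\pi : H \to \K^{d+1}$.

From \eqref{others} and \eqref{zn} we get
\begin{equation}\label{upper}
M_{N_k}(F) \leq \frac{\|F\|_*}{k} + h_k \|\Lambda_k F\|_* \qquad (F \in \cP).
\end{equation}
Keeping only the term with indices $k$ and $j = n$ in $\|z^nF\|^2$, and passing to the
completion, we get
\begin{equation}\label{lower}
\|T^nx\| \geq h_k\,|\lambda_k(\pi x)| \qquad (x \in H,\ n \in I_k).
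\end{equation}

\begin{proof}[Proof of Theorem~\ref{hilbert}]
Take $h_k := 2^k$. In each ball of $\K^{d+1}$, the set $\{|\lambda_k| \leq k^{-2}\}$ has
measure $O(k^{-2})$. By the Borel-Cantelli lemma, $h_k|\lambda_k(v)| \to \infty$ for all
$v$ in a set $W$ of full measure. By \eqref{lower}, every vector in $\pi^{-1}(W)$ escapes.
A dense subspace of $H$ is mapped by $\pi$ onto $\K^{d+1}$, so it contains an escaping
vector.

Since $\pi$ is open, the escaping vectors are dense in $H$. So the escaping vectors for
$T^{\oplus d}$ are dense in $H^d$. The set $\cG$ is also dense in $H^d$. If $G \in \cG$,
then \eqref{upper} gives $\sum_i M_{N_k}(G^i) \to 0$ along the indices $k$ with $G_k = G$.
Hence Lemma~\ref{baire} applies to $T^{\oplus d}$.
\end{proof}

\begin{example}\label{ex}
There is a $2$-cyclic Hilbert space operator $T$ with a dense manifold that is both
absolutely mean irregular and distributionally irregular, such that $T \oplus T$ is not
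densely Li-Yorke chaotic. In particular, no dense set of orbits of $T$ tends to zero along
a common sequence of times.

\smallskip
To see this, take $d = 1$, $h_k := 1$ for odd $k$ and $h_k := k$ for even $k$. The pairs
$(x,y)$ for which $\pi x$ and $\pi y$ are linearly independent form a nonempty open set.
For such a pair, \eqref{lower} gives
$$
\inf_n \big(\|T^nx\| + \|T^ny\|\big) \geq
\min_{\|\lambda\| = 1} \big(|\lambda(\pi x)| + |\lambda(\pi y)|\big) > 0.
$$
So $T \oplus T$ is not densely Li-Yorke chaotic.

The required manifold is $\cP$. Let $F \in \cP$ be nonzero. Both kinds of irregularity
pass from a vector to its image under $T$, so we may divide by a power of $z$ and assume
that $F(0) \neq 0$. Using \eqref{upper} along the odd $k$ with $G_k = G$, we get
$\liminf_N M_N(F) \leq \|\Lambda_G F\|_*$ for every $G \in \cG$. Let $G$ tend to $F$ with
bounded degree. Then $\gamma_G \to |F(0)| > 0$ and $\|\det(F,G)\|_* \to 0$, so
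$\liminf_N M_N(F) = 0$.

Next, fix $G \in \cG$ with $\lambda_G(F(0)) \neq 0$. By \eqref{lower},
$\|T^nF\| \to \infty$ along the union of the intervals $I_k$ with $k$ even and $G_k = G$.
This union has upper density $1$ because $N_k \geq kN_{k-1}$. As in the proof of
Lemma~\ref{baire}, $F$ is absolutely mean irregular and distributionally irregular.
\end{example}


\section{Densely mean Li-Yorke chaotic semigroups}

For a $C_0$-semigroup $(T_t)_{t \geq 0}$, absolutely mean irregular vectors and dense mean
Li-Yorke chaos are defined by replacing $M_N(x)$ with $\frac1b \int_0^b \|T_tx\|\,dt$ and
letting $b \to \infty$. A vector is absolutely mean irregular for the semigroup if and
only if it is so for the operator $T_1$ \cite[Section~7]{BBP}.

\begin{theorem}
Every infinite-dimensional separable Banach space supports a uniformly continuous
semigroup $(T_t)_{t \geq 0}$ which is densely mean Li-Yorke chaotic, but such that every
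dense subspace contains a vector $x$ with $\|T_tx\| \to \infty$. In particular, the
semigroup has no dense absolutely mean irregular manifold.
\end{theorem}

\begin{proof}
Let $T_t := e^{tA}$, with $A$ and $\Psi$ as in Theorem~\ref{main}. By part (a) of that
theorem and the equivalence above, the semigroup has a residual set of absolutely mean
irregular vectors. By Mycielski's theorem, it is densely mean Li-Yorke chaotic. A dense
subspace contains vectors $x,y$ with $\Psi(x,y) \neq 0$, and part (b) gives $\lambda$ such
that $\|T_t(x + \lambda y)\| \to \infty$.
\end{proof}


\end{document}
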